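\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\begin{document}

\title[Hasse invariants and the binomial theorem]{Hasse invariants of exponential sums and the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber expressed the Hasse invariant of a family of exponential sums over a finite field in terms of mod $p$ solutions of $A$-hypergeometric systems. We derive their formula from the binomial theorem and the orthogonality of characters. The proof uses neither Stickelberger's congruence, which it recovers as a special case, nor Dwork's splitting function.
\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^a$. For odd $p$, the trace of Frobenius of the elliptic curve $y^2=x(x-1)(x-\lambda)$ over ${\mathbb F}_q$ reduces mod $p$ to $h(\lambda)h(\lambda^p)\cdots h(\lambda^{p^{a-1}})$, where
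\[ h(\lambda)=(-1)^{(p-1)/2}\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}{i}^2\lambda^i. \]
It has been known since Igusa \cite{I} that $h$ satisfies a hypergeometric differential equation mod $p$. Adolphson and Sperber \cite{AS} found that the leading $p$-adic term of every family of toric exponential sums is a sum of products of this kind. This note gives a short, self-contained proof of their theorem.

From now on $p$ is any prime. Write ${\mathcal O}$ for the ring of integers of ${\mathbb Q}_p(\zeta_p,\zeta_{q-1})$, whose residue field is ${\mathbb F}_q$. As in \cite{AS}, we take a uniformizer $\pi$ with $\pi^{p-1}=-p$, the $p$-th root of unity $\zeta\equiv1+\pi\pmod{\pi^2}$, and the character $\Psi(z)=\zeta^{{\rm Tr}\,z}$, where ${\rm Tr}$ is the trace from ${\mathbb F}_q$ to ${\mathbb F}_p$. The Teichm\"uller representative of $z\in{\mathbb F}_q$ is denoted by $\hat z$. Hats and integer powers apply to vectors coordinatewise, and $0^0=1$. Given $A=\{{\bf a}_1,\dots,{\bf a}_N\}\subseteq{\mathbb Z}^n$ and ${\bf e}\in{\mathbb Z}^n$, both arbitrary, the family in question is
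\begin{equation}\label{sum}
S(f_\lambda,{\bf e})=\sum_{x\in({\mathbb F}_q^\times)^n}\hat x^{-{\bf e}}\,\Psi(f_\lambda(x)),\qquad f_\lambda(x)=\sum_{j=1}^N\lambda_jx^{{\bf a}_j},\quad\lambda\in{\mathbb F}_q^N.
\end{equation}
(Another choice of nontrivial additive character only rescales $\lambda$.)

Let $H\in{\mathbb F}_p[\Lambda_1,\dots,\Lambda_N]$ be nonzero and of degree less than $q$ in each variable. It is the {\it Hasse invariant\/} of the family if there is an integer $C$ such that, for all $\lambda$, the number $\pi^{-C}S(f_\lambda,{\bf e})$ lies in ${\mathcal O}$ and reduces to $H(\lambda)$. A polynomial with this degree bound is determined by its values on ${\mathbb F}_q^N$, so $C$ and $H$ are unique. The main result of Adolphson and Sperber \cite[Theorem~6.6]{AS} identifies $C$ and states that
\[ H(\Lambda)=(-1)^n\sum_{(\gamma_0,\dots,\gamma_{a-1})}F_{\gamma_0}(\Lambda)F_{\gamma_1}(\Lambda^p)\cdots F_{\gamma_{a-1}}(\Lambda^{p^{a-1}}), \]
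where the sum runs over an explicit set of sequences of lattice points and each $F_\gamma$ solves an $A$-hypergeometric system mod $p$. The full statement is Theorem~\ref{main} below.

The proof in \cite{AS} has three stages. Following Ax \cite{Ax}, one interpolates $\Psi$ by a polynomial whose coefficients are given by Gauss sums. One then applies Stickelberger's congruence to these coefficients. Finally, one sorts the surviving monomials into products by decomposing their set of exponents \cite[Propositions~5.6 and~5.14]{AS}. The lower bound for the valuation of untwisted affine sums is due to Moreno, Shum, Castro, and Kumar \cite{MSCK}, and the recent work of Phigareau \cite{P} on twisted sums starts from the congruence of \cite{AS}. Blache \cite{Bl} proves related congruences for $L$-functions using Dwork's splitting function, with an estimate for its coefficients in the role of Stickelberger's congruence.

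We need no Gauss sums and no splitting function, because we never factor $\Psi(f_\lambda(x))$ over the monomials of $f_\lambda$. We write it as $\zeta^{t(x)}$, where $t(x)\in{\mathbb Z}_p$ is a sum of Teichm\"uller monomials. By the binomial theorem, the leading term of \eqref{sum} is given by the first moment $\sum_x\hat x^{-{\bf e}}t(x)^r/r!$ that does not vanish identically in $\lambda$. Orthogonality computes all the moments exactly, and they come out already arranged as sums of products.

The ingredients have precedents. Expansion in powers of $\zeta-1$ is a classical way to treat Gauss sums over ${\mathbb F}_p$. Elementary divisibility theorems for more general sums were given by Wan \cite{Wa} and, over ${\mathbb F}_p$, by Castro, Randriam, Rubio, and Mattson \cite{CRRM} and Castro and Rubio \cite{CR}. Closest in spirit is Wilson's approximation of periodic functions by integer-valued polynomials \cite{Wi}, developed for abelian codes by D.~Katz \cite{K}. The lift $t(x)$ is the exponent in the $T$-adic sums of Liu and Wan \cite{LW}, who study them through the Artin--Hasse series. The carry in Lemma~\ref{carry} is the one in \cite[Eq.~(5.9)]{AS}, though here it is performed only once. What this note contributes is the direct passage from the moments to the product formula, for all $q$ and all ${\bf e}$.

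Section~2 introduces the $F_\gamma$ and checks their differential equations, Section~3 describes the index set, and Section~4 proves the theorem. Section~5, on which the main theorem does not depend, applies the same argument to sums with affine variables. No result from the papers cited is assumed.

\section{Mod $p$ solutions}

For $u\in{\mathbb N}^N$, where $0\in{\mathbb N}$, write $|u|=\sum_ju_j$, $u!=\prod_ju_j!$, and $Au=\sum_ju_j{\bf a}_j$. Let ${\mathbb N}A$ be the set of all $Au$. For $\gamma\in{\mathbb Z}^n$ and $d\in{\mathbb Z}$ put
\[ P_{\gamma,d}(\Lambda)=\sum_{\substack{u\in{\mathbb N}^N\\ Au=\gamma,\ |u|=d}}\frac{\Lambda^u}{u!}\in{\mathbb Q}[\Lambda_1,\dots,\Lambda_N]. \]
In this notation the multinomial theorem reads
\begin{equation}\label{multi}
\frac1{d!}\bigg(\sum_{j=1}^N\Lambda_jx^{{\bf a}_j}\bigg)^d=\sum_{\gamma\in{\mathbb N}A}P_{\gamma,d}(\Lambda)\,x^\gamma\qquad(d\geq0).
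\end{equation}

The following terms are those of \cite{AS}. The {\it weight\/} $w(\gamma)$ of $\gamma\in{\mathbb N}A$ is the least value of $|u|$ subject to $Au=\gamma$, and $U^+_{\min}(\gamma)$ is the set of $u$ attaining it. Thus $P_{\gamma,d}=0$ for $d<w(\gamma)$, and the first nonzero polynomial is
\begin{equation}\label{F}
F_\gamma=P_{\gamma,w(\gamma)}=\sum_{u\in U^+_{\min}(\gamma)}\frac{\Lambda^u}{u!}.
\end{equation}
The point $\gamma$ is {\it good\/} if $U^+_{\min}(\gamma)\subseteq\{0,\dots,p-1\}^N$. In that case $F_\gamma$ can be reduced mod~$p$.

Put $\partial_j=\partial/\partial\Lambda_j$ and ${\bf a}_j=(a_{j1},\dots,a_{jn})$. The {\it mod $p$ $A$-hypergeometric system\/} with $p$-integral parameter $\beta\in{\mathbb Q}^n$ \cite[Eqs.~(2.2), (2.3)]{AS} consists of the Euler operators $\sum_ja_{ji}\Lambda_j\partial_j-\beta_i$, $1\leq i\leq n$, and the operators
\begin{equation}\label{box}
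\partial^u-\partial^v\quad\text{if $|u|=|v|$},\qquad\partial^u\quad\text{if $|u|>|v|$},
\end{equation}
where $u,v\in{\mathbb N}^N$ have disjoint supports and $Au=Av$. When only the first case occurs, this is the usual system, whose mod $p$ solutions were studied by Beukers~\cite{Be}.

\begin{proposition}\label{sol}
If $\gamma$ is good and $\gamma\equiv\beta\pmod p$, then $F_\gamma$ solves the mod $p$ system with parameter $\beta$.
\end{proposition}

\begin{proof}
The Euler operators multiply $F_\gamma$ by the coordinates of $\gamma-\beta$. Termwise differentiation gives $\partial^uF_\gamma=P_{\gamma-Au,\,w(\gamma)-|u|}$. This depends only on $Au$ and $|u|$, which settles the first case of \eqref{box}. In the second case, a monomial $\Lambda^s$ of this polynomial would satisfy $A(s+v)=\gamma$ and $|s+v|<w(\gamma)$, so there is none.
\end{proof}

\section{Sequences of least weight}

For the main theorem, $M$ will be the coset ${\bf e}+(q-1){\mathbb Z}^n$. With Section~5 in mind, we allow any $M\subseteq{\mathbb Z}^n$ that shares the following obvious property of this coset:
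\begin{equation}\label{cond}
u\in{\mathbb N}^N,\quad Au\in M,\quad u_j\geq q\quad\Longrightarrow\quad Au-(q-1){\bf a}_j\in M.
\end{equation}
Let $U_M$ be the set of $u\in\{0,\dots,q-1\}^N$ with $Au\in M$. Write $w_p(u)$ for the sum of all base $p$ digits of $u_1,\dots,u_N$, and $w_p(M)$ for the minimum of $w_p(u)$ on $U_M$, taken to be $\infty$ if $U_M$ is empty.

Call $(\gamma_0,\dots,\gamma_{a-1})\in({\mathbb N}A)^a$ an {\it $M$-sequence\/} if $\sum_kp^k\gamma_k\in M$, and call $\sum_kw(\gamma_k)$ its {\it weight}. The index set $\Gamma_M$ of \cite{AS} is the finite set of $M$-sequences of weight $w_p(M)$ whose terms are all good.

\begin{lemma}\label{carry}
There is an $M$-sequence if and only if $U_M\neq\emptyset$. In that case the $M$-sequences of least weight are exactly the elements of $\Gamma_M$.
\end{lemma}

\begin{proof}
If $u\in U_M$ has base $p$ expansion $\sum_{k=0}^{a-1}p^ku^{(k)}$, then $(Au^{(0)},\dots,Au^{(a-1)})$ is an $M$-sequence of weight at most $w_p(u)$.

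Conversely, let $(\gamma_0,\dots,\gamma_{a-1})$ be an $M$-sequence of least weight $C$. Choose any $u^{(k)}\in U^+_{\min}(\gamma_k)$ and put $u=\sum_kp^ku^{(k)}$. If some $u^{(k)}_j\geq p$, subtract $p$ from it and add $1$ to $u^{(k+1)}_j$, reading the superscript mod $a$. For $k<a-1$ this leaves $u$ unchanged; for $k=a-1$ it lowers $u_j\geq q$ by $q-1$. By \eqref{cond}, the new vectors give an $M$-sequence $(Au^{(0)},\dots,Au^{(a-1)})$ of weight at most $C-(p-1)$, which is impossible.

Since the $u^{(k)}$ were arbitrary, every $\gamma_k$ is good. Moreover $u\in U_M$ and $w_p(u)=C$, so $w_p(M)\leq C$. The first paragraph gives the opposite inequality.
\end{proof}

When $U_M\neq\emptyset$, set
\begin{equation}\label{HM}
H_M(\Lambda)=\sum_{(\gamma_0,\dots,\gamma_{a-1})\in\Gamma_M}\ \prod_{k=0}^{a-1}F_{\gamma_k}(\Lambda^{p^k}).
\end{equation}
Multiplied out, this is a nonempty sum of terms $\Lambda^u/\prod_ku^{(k)}!$, where the $u^{(k)}\in U^+_{\min}(\gamma_k)$ are the digits of $u\in U_M$. The coefficients are $p$-adic units. No monomial is repeated, because $u$ determines its digits and these determine the $\gamma_k$. Hence $H_M$ is nonzero mod $p$ and has degree less than $q$ in each variable.

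\section{Hasse invariants}

The next lemma takes the place of both Ax's interpolation and Stickelberger's congruence.

\begin{lemma}\label{binom}
Let $X$ be a finite set, let $c:X\to{\mathcal O}$ and $t:X\to{\mathbb Z}_p$ be functions, and put $\mu_r=\sum_{x\in X}c(x)t(x)^r/r!$. If $C\in{\mathbb N}$ and $\mu_r=0$ for $0\leq r<C$, then
\[ \sum_{x\in X}c(x)\zeta^{t(x)}\equiv\mu_C\,\pi^C\pmod{\pi^{C+1}}. \]
\end{lemma}

\begin{proof}
We have $\binom sr\in{\mathbb Z}_p$ and $\zeta^s=\sum_{r\geq0}\binom sr(\zeta-1)^r$ for $s\in{\mathbb N}$, and hence by continuity for $s\in{\mathbb Z}_p$. So the left-hand side is
\[ \sum_{r\geq0}b_r(\zeta-1)^r,\qquad b_r=\sum_{x\in X}c(x)\binom{t(x)}r\in{\mathcal O}. \]
The polynomial $\binom sr$ is $s^r/r!$ plus terms of lower degree, so the hypothesis gives $b_r=0$ for $r<C$ and $b_C=\mu_C$. Finally, $\zeta-1\equiv\pi\pmod{\pi^2}$.
\end{proof}

Take $X=({\mathbb F}_q^\times)^n$, $c(x)=(q-1)^{-n}\hat x^{-{\bf e}}$, and $M={\bf e}+(q-1){\mathbb Z}^n$. For $\gamma\in{\mathbb N}A$, orthogonality of characters gives
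\begin{equation}\label{orth}
\sum_{x\in X}c(x)\hat x^\gamma=\begin{cases}1&\text{if $\gamma\in M$,}\\0&\text{if $\gamma\notin M$.}\end{cases}
\end{equation}
Fix $\lambda\in{\mathbb F}_q^N$ and let
\[ t(x)=t_0(x)+\dots+t_{a-1}(x),\qquad t_k(x)=\sum_{j=1}^N\big(\hat\lambda_j\hat x^{{\bf a}_j}\big)^{p^k}. \]
The Frobenius automorphism of ${\mathbb Q}_p(\zeta_{q-1})$ raises Teichm\"uller representatives to the $p$-th power, so $t(x)$ is the trace of $t_0(x)$ down to ${\mathbb Q}_p$. It therefore lies in ${\mathbb Z}_p$. It reduces to ${\rm Tr}\,f_\lambda(x)$, so $\Psi(f_\lambda(x))=\zeta^{t(x)}$.

To compute $\mu_r$, write $t^r/r!=\sum_{d_0+\dots+d_{a-1}=r}\prod_kt_k^{d_k}/d_k!$, expand each factor by \eqref{multi}, and sum over $x$ using \eqref{orth}. The result is
\begin{equation}\label{mom}
\mu_r=\sum_{\substack{\text{$M$-sequences}\\(\gamma_0,\dots,\gamma_{a-1})}}\ \sum_{d_0+\dots+d_{a-1}=r}\ \prod_{k=0}^{a-1}P_{\gamma_k,d_k}(\hat\lambda^{p^k}).
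\end{equation}
A nonzero term must have $d_k\geq w(\gamma_k)$ for all $k$, and then by Lemma~\ref{carry}
\[ r=\sum_kd_k\geq\sum_kw(\gamma_k)\geq w_p(M). \]
Thus $\mu_r=0$ for $r<w_p(M)$. If $U_M=\emptyset$, Lemma~\ref{binom} applies with every $C$ and shows that $\sum_xc(x)\Psi(f_\lambda(x))=0$. Otherwise take $r=w_p(M)$. Both inequalities become equalities, so only sequences in $\Gamma_M$ contribute, each with $d_k=w(\gamma_k)$ for all $k$. By \eqref{F} and \eqref{HM} this says that $\mu_r=H_M(\hat\lambda)$, and Lemma~\ref{binom} yields
\begin{equation}\label{cong}
\sum_{x\in X}c(x)\Psi(f_\lambda(x))\equiv H_M(\hat\lambda)\,\pi^{w_p(M)}\pmod{\pi^{w_p(M)+1}}.
\end{equation}
Multiplying by $(q-1)^n\equiv(-1)^n\pmod\pi$ turns the left-hand side into $S(f_\lambda,{\bf e})$. Together with Proposition~\ref{sol} and the observation following \eqref{HM}, this proves the theorem of Adolphson and Sperber. We normalize ${\rm ord}_p\,p=1$, so that ${\rm ord}_p\,\pi=1/(p-1)$.

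\begin{theorem}\label{main}
Let $M={\bf e}+(q-1){\mathbb Z}^n$. If $U_M=\emptyset$, all the sums $S(f_\lambda,{\bf e})$ vanish. Otherwise the family has Hasse invariant
\[ H(\Lambda)=(-1)^n\sum_{(\gamma_0,\dots,\gamma_{a-1})\in\Gamma_M}F_{\gamma_0}(\Lambda)F_{\gamma_1}(\Lambda^p)\cdots F_{\gamma_{a-1}}(\Lambda^{p^{a-1}})\in{\mathbb F}_p[\Lambda], \]
and each $F_{\gamma_k}$ solves the mod $p$ $A$-hypergeometric system with parameter $\gamma_k$. For every $\lambda\in{\mathbb F}_q^N$,
\[ {\rm ord}_p\,S(f_\lambda,{\bf e})\geq\frac{w_p(M)}{p-1}, \]
and the inequality is strict exactly when $H(\lambda)=0$.
\end{theorem}

{\bf Example:} Let $n=N=1$, ${\bf a}_1=1$, and $0\leq{\bf e}<q-1$, and let $s_0,\dots,s_{a-1}$ be the base $p$ digits of ${\bf e}$. Here $w(\gamma)=\gamma$, $F_\gamma=\Lambda^\gamma/\gamma!$, and $\Gamma_M=\{(s_0,\dots,s_{a-1})\}$. With $s=\sum_ks_k$ and $\lambda=1$, the theorem becomes Stickelberger's congruence
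\[ \sum_{x\in{\mathbb F}_q^\times}\hat x^{-{\bf e}}\,\Psi(x)\equiv-\frac{\pi^s}{s_0!\cdots s_{a-1}!}\pmod{\pi^{s+1}}. \]

\section{Affine sums}

Suppose now that $A\subseteq{\mathbb Z}^m\times{\mathbb N}^{n-m}$ and that the last $n-m$ coordinates of ${\bf e}$ are zero. Put $X=({\mathbb F}_q^\times)^m\times{\mathbb F}_q^{n-m}$ and
\[ S_{\rm aff}(f_\lambda,{\bf e})=\sum_{x\in X}\hat x^{-{\bf e}}\,\Psi(f_\lambda(x)). \]
As in \cite[Section~7]{AS}, we assume that for each $i>m$ some ${\bf a}_{j(i)}$ has positive $i$-th coordinate, and we split $M={\bf e}+(q-1){\mathbb Z}^n$ into sets $M_0,\dots,M_{n-m}$, where a point of $M_l$ has exactly $l$ nonzero entries among its last $n-m$ coordinates. Which of these coordinates of $Au$ vanish depends only on the support of $u$, so each $M_l$ satisfies \eqref{cond}.

The derivation of \eqref{cong} used nothing about the finite set $X$, the function $c:X\to{\mathcal O}$, and the set $M$ except \eqref{cond} and \eqref{orth}. So it is enough to find a function $c_l$ that satisfies \eqref{orth} for $M_l$. Define $\delta_0,\delta_1:{\mathbb F}_q\to{\mathbb Z}_p$ by
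\[ \delta_0(0)=1,\quad\delta_1(0)=-1,\qquad\delta_0(z)=0,\quad\delta_1(z)=\frac1{q-1}\quad(z\neq0). \]
As functions of $b\in{\mathbb N}$, the sums $\sum_z\delta_0(z)\hat z^b$ and $\sum_z\delta_1(z)\hat z^b$ are the indicators of $\{0\}$ and of the positive multiples of $q-1$, respectively. Hence we may take
\[ c_l(x)=(q-1)^{-m}\hat x^{-{\bf e}}\sum_{\substack{\epsilon\in\{0,1\}^{n-m}\\|\epsilon|=l}}\ \prod_{i=1}^{n-m}\delta_{\epsilon_i}(x_{m+i}). \]
Since $q\delta_0+(q-1)\delta_1$ is identically $1$,
\begin{equation}\label{aff}
S_{\rm aff}(f_\lambda,{\bf e})=\sum_{l=0}^{n-m}(q-1)^{m+l}q^{n-m-l}\sum_{x\in X}c_l(x)\Psi(f_\lambda(x)).
\end{equation}
Put $C_l=w_p(M_l)+a(p-1)(n-m-l)$. The $l$-th term of \eqref{aff} is zero if $C_l=\infty$. Otherwise, by \eqref{cong} and the equality $q=(-1)^a\pi^{a(p-1)}$, it is congruent to
\[ (-1)^{m+l+a(n-m-l)}H_{M_l}(\hat\lambda)\,\pi^{C_l}\pmod{\pi^{C_l+1}}. \]

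The least of the $C_l$ is $C_{n-m}=w_p(M_{n-m})$. Indeed, if $C_l<\infty$, take $(\gamma_0,\dots,\gamma_{a-1})\in\Gamma_{M_l}$, and let $\alpha$ be the sum of the ${\bf a}_{j(i)}$ over the $n-m-l$ indices $i>m$ at which $\sum_kp^k\gamma_k$ has a zero coordinate. Adding $(p-1)\alpha$ to every $\gamma_k$ adds $(q-1)\alpha$ to $\sum_kp^k\gamma_k$. This produces an $M_{n-m}$-sequence of weight at most $C_l$, so $C_{n-m}\leq C_l$ by Lemma~\ref{carry}. Finally, the sets $U_{M_l}$ are disjoint, so no two of the $H_{M_l}$ share a monomial. We have proved the affine form of the theorem.

\begin{theorem}
If $U_M\neq\emptyset$, the family $S_{\rm aff}(f_\lambda,{\bf e})$ has Hasse invariant
\[ H(\Lambda)=\sum_{l:\ C_l=C_{n-m}}(-1)^{m+l+a(n-m-l)}H_{M_l}(\Lambda)\in{\mathbb F}_p[\Lambda]. \]
For every $\lambda\in{\mathbb F}_q^N$ we have ${\rm ord}_p\,S_{\rm aff}(f_\lambda,{\bf e})\geq w_p(M_{n-m})/(p-1)$, and the inequality is strict exactly when $H(\lambda)=0$.
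\end{theorem}

{\bf Remark:} This is \cite[Theorem~7.9]{AS}, except that the 2012 preprint gives the sign as $(-1)^{m+l}$. The further factor $(-1)^{a(n-m-l)}$ is needed. For $q=p$ odd and $f_\lambda=\lambda x$ on the affine line, the formula above gives $H=\Lambda^{p-1}-1$, which vanishes on ${\mathbb F}_p^\times$ as the sum does. Without the factor one would get $\Lambda^{p-1}+1$.

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber. Hasse invariants and mod $p$ solutions of $A$-hypergeometric systems. J. Number Theory {\bf 142} (2014), 183--210. Numbered references are to the preprint of September 2012, arXiv:1209.2448.

\bibitem{Ax} J. Ax. Zeroes of polynomials over finite fields. Amer. J. Math. {\bf 86} (1964), 255--261.

\bibitem{Be} F. Beukers. Algebraic $A$-hypergeometric functions. Invent. Math. {\bf 180} (2010), 589--610.

\bibitem{Bl} R. Blache. Congruences for $L$-functions of additive exponential sums. arXiv:1206.1387.

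\bibitem{CRRM} F. Castro, H. Randriam, I. Rubio, and H. F. Mattson, Jr. Divisibility of exponential sums via elementary methods. J. Number Theory {\bf 130} (2010), 1520--1536.

\bibitem{CR} F. Castro and I. Rubio. Exact $p$-divisibility of exponential sums via the covering method. Proc. Amer. Math. Soc. {\bf 143} (2015), 1043--1056.

\bibitem{I} J. Igusa. Class number of a definite quaternion with prime discriminant. Proc. Nat. Acad. Sci. U.S.A. {\bf 44} (1958), 312--314.

\bibitem{K} D. J. Katz. On $p$-adic estimates of weights in abelian codes over Galois rings. Ph.D. thesis, California Institute of Technology, 2005.

\bibitem{LW} C. Liu and D. Wan. $T$-adic exponential sums over finite fields. Algebra Number Theory {\bf 3} (2009), 489--509.

\bibitem{MSCK} O. Moreno, K. Shum, F. Castro, and P. V. Kumar. Tight bounds for Chevalley--Warning--Ax--Katz type estimates, with improved applications. Proc. London Math. Soc. (3) {\bf 88} (2004), 545--564.

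\bibitem{P} A. Phigareau. The $p$-powers dividing certain exponential sums. arXiv:2604.26234.

\bibitem{Wa} D. Wan. A Chevalley--Warning approach to $p$-adic estimates of character sums. Proc. Amer. Math. Soc. {\bf 123} (1995), 45--54.

\bibitem{Wi} R. M. Wilson. A lemma on polynomials modulo $p^m$ and applications to coding theory. Discrete Math. {\bf 306} (2006), 3154--3165.

\end{thebibliography}

\end{document}
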